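\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{df}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pmax}{p_{\max}}
\newcommand{\Rev}{\operatorname{Rev}}
\newcommand{\ER}{\operatorname{ER}}
\newcommand{\GUE}{\textsf{G-UE}}
\newcommand{\GSE}{\textsf{G-SE}}

\title{Robust Learning with Private Information: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A buyer who leaves his purchases to a learning algorithm risks teaching the seller what he is willing to pay. Okumura (2025) constructs two algorithms that learn a stationary seller's terms, one of them at the optimal rate, and yet preserve the buyer's static information rent against an adaptive revenue maximizer. We give a short, self-contained proof of this theorem for the same two algorithms. We replace the menu that the buyer observes during exploration by a single \emph{random posted price}. One pointwise inequality then shows that any loss of rent by the buyer forces a proportional loss of revenue on the seller. The proof needs no compactness argument, no description of the set of optimal mechanisms, and, against an adaptive seller, only one round of the elimination procedure. It also yields a rent guarantee at finite horizons against every seller strategy.
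\end{abstract}

\section{Introduction}

Software now makes many repeated purchasing decisions, and sellers can watch it work. The experiments by which a bidding program finds good terms also show how much its owner values the good. Can such a program learn efficiently without giving away its owner's information rent?

\citet{Okumura} shows that it can. His algorithms first sample every action on a schedule that ignores the buyer's valuation, and record the average outcomes as a menu. They then choose actions that are good on this menu, and quit for good if later outcomes drift away from it. His main result (his Theorem~2) says that these algorithms learn against a stationary seller, hold an adaptive seller to the static monopoly revenue, and leave each type his static rent when she maximizes revenue.

This paper gives a simpler proof of that theorem, with the same algorithms, hypotheses and conclusions. The original proof has three main steps in the adaptive case. It controls successive elimination by following a chain of actions, each of which displaces the previous one. It uses conditional expectations of action counts to build a random, approximately incentive compatible direct mechanism, together with a vector of participation weights. It then takes weak limits of their joint laws and applies a characterization of all optimal static mechanisms.

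We avoid these steps by two observations. First, \emph{only the first elimination round matters}. In that round every action is still active and the estimates have barely moved from the menu. Its survivors are therefore nearly optimal on the menu, and nothing else is played until the buyer quits. Second, \emph{the menu can be replaced by a random price $R$ whose law is the same for all types}. Up to a small error, the buyer then faces the price $R$ for a fraction $\Gamma$ of the horizon. The seller can push him below his static rent only through a price that is not optimal or through an early exit. Both cost her revenue, and a single inequality expresses this.

The only substantive result we quote is Hoeffding's inequality. As a separate complement, we give a one-page proof of Okumura's other basic result, that no-regret learners can be made to pay their full valuation.

\paragraph{Related literature}
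The model, the algorithms and both theorems are due to \citet{Okumura}, whose proofs are the only earlier ones we know. We keep several of his ideas: the menu has a type-independent law, passed tests bound cumulative deviations from it, and a slightly discounted posted price bounds the seller's value from below. His Lemma~A.1 also splits lost revenue, in the limit, into a mechanism term and an exit term. What we add is the first-round argument, the reduction to one random price at a fixed horizon, and the inequality that converts revenue into rent.

That a menu for one good amounts to a lottery over posted prices is classical \citep{Myerson,RZ,MV}, and Okumura uses it for optimal static mechanisms. We apply it to the empirical menu itself. Our payment bound for nearly optimal choices is a finite-type relative of the envelope bound in \citet{BBC}. The stationary analysis is the standard one for elimination algorithms \citep{EMM,Slivkins}, and we include it for completeness.

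Surplus extraction from learning buyers was studied by \citet{BMSW} for values redrawn each period. The query method of \citet{BSV} yields full extraction in the present model against learners with anytime regret bounds. Our extraction policy adapts the rule of \citet{ARS}, which lowers the price after each rejection.

\paragraph{Roadmap}
Section~\ref{sec:model} sets up the model. Section~\ref{sec:limits} treats no-regret learners and is not used elsewhere. Section~\ref{sec:rents} introduces the rent benchmark and the random price. Section~\ref{sec:robust} states the main theorem, and Section~\ref{sec:conclusion} concludes. The main theorem is proved in Appendices~\ref{app:stationary}, \ref{app:static} and~\ref{app:robust}.

\section{Model}\label{sec:model}

\subsection{Repeated trade}

An agent (he) and a principal (she) interact for $T$ periods. The agent has a set $\mathcal A$ of $K\ge2$ actions, one of which is the opt-out action $a_0$. His private type $\theta$ is fixed and lies in $\Theta=\{\theta_1<\dots<\theta_n\}\subset[0,\pmax)$, which has at least two positive elements.

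In period $t$ the agent picks $a_t$, and the principal simultaneously picks a mechanism $(x^t,p^t)\colon\mathcal A\to\{0,1\}\times[0,\pmax]$ that sends $a_0$ to $(0,0)$. The agent sees only the outcome $(x_t,p_t)=(x^t(a_t),p^t(a_t))$ and earns $u_t=\theta x_t-p_t$. The principal sees $a_t$ and earns $p_t$. An \emph{algorithm} assigns a behavioral strategy for the agent to each pair $(\theta,T)$. The principal knows the algorithm but not $\theta$. Given her strategy, write $\E_\theta$ for expectation when the type is $\theta$, and put
\[
\bar u_{\theta,T}=\E_\theta\Big[\frac1T\sum_{t=1}^Tu_t\Big],\qquad
\bar p_{\theta,T}=\E_\theta\Big[\frac1T\sum_{t=1}^Tp_t\Big].
\]

\subsection{Principals and learning criteria}

A \emph{stationary} principal draws her mechanisms i.i.d.\ from a fixed law. An \emph{adaptive} principal may use any behavioral strategy. Under a full-support prior $\pi$ on $\Theta$, her revenue is $\Rev_T=\sum_\theta\pi(\theta)\bar p_{\theta,T}$, and $V_T(\pi)$ is its supremum over her strategies. A sequence of strategies, one for each horizon, is \emph{asymptotically optimal} if $V_T(\pi)-\Rev_T\to0$.

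The agent's external regret is
\[
\ER_T=\max_{a\in\mathcal A}\E_\theta\Big[\frac1T\sum_{t=1}^T\big(\theta x^t(a)-p^t(a)-u_t\big)\Big].
\]

\begin{df}
An algorithm is \emph{consistent} if $\ER_T\to0$ uniformly over types and stationary principals. It is \emph{rate-optimal} if, with the same uniformity, $\ER_T=\widetilde O(T^{-1/2})$, where $\widetilde O$ hides logarithmic factors.
\end{df}

\section{Limits of no-regret learning}\label{sec:limits}

An algorithm has \emph{no external regret} if $\limsup_T\ER_T\le0$ for every type and every sequence of principal strategies. This familiar requirement leaves the agent unprotected.

\begin{thm}[Full extraction; Okumura's Theorem~1]\label{thm:extraction}
For each $\eps>0$ there is a sequence of principal strategies such that, against any algorithm with no external regret, $\bar p_{\theta,T}\ge\theta-\eps$ for all $\theta\in\Theta$ and all sufficiently large $T$.
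\end{thm}

The principal does not try to estimate the type. She lowers a posted price as refusals accumulate, and requires far more refusals at each price than at all higher prices together. An agent who drove the price well below his valuation would have refused too many profitable offers. Unlike the original construction, this strategy does not depend on the algorithm. The proof is in Appendix~\ref{app:extraction}.

\section{Information rents and random prices}\label{sec:rents}

\subsection{The benchmark}

A \emph{static mechanism} assigns to each type a pair $(X_\theta,P_\theta)\in[0,1]\times[0,\pmax]$ such that $\theta X_\theta-P_\theta\ge\max\{0,\theta X_\eta-P_\eta\}$ for all $\theta,\eta\in\Theta$. Let $\Rev^*(\pi)$ be the largest value of $\sum_\theta\pi(\theta)P_\theta$ over static mechanisms. The \emph{static screening rent} $u^*(\theta,\pi)$ is the lowest utility of type $\theta$ among the mechanisms that attain this value.

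\begin{df}
An algorithm satisfies \emph{no dynamic rent extraction} if $\liminf_T\bar u_{\theta,T}\ge u^*(\theta,\pi)$ for every type, every full-support prior $\pi$, and every sequence of principal strategies that is asymptotically optimal for $\pi$.
\end{df}

\subsection{A menu is a random price}

Let $G=\Theta\cup\{0\}$, let $d$ be the smallest distance between distinct points of $G$, and put $c=1+\theta_n/d$. A \emph{menu} is a finite family of pairs $(X_a,P_a)\in[0,1]\times[0,\pmax]$ that includes $(0,0)$. Its value to a buyer with valuation $z$ is $U(z)=\max_a(zX_a-P_a)$.

\begin{lem}\label{lem:price}
To each menu one can attach the law of a random price $R\in G$ with the following properties. For every $\theta\in\Theta$,
\[
U(\theta)=\E(\theta-R)_+,
\]
and every entry with $\theta X_a-P_a\ge U(\theta)-\kappa$ satisfies
\[
P_a\le\E\big[R\,\one\{R\le\theta\}\big]+c\kappa .
\]
\end{lem}

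For a full-support prior $\pi$, let $\Phi(r)=r\sum_{\theta\ge r}\pi(\theta)$ be the revenue from posting the price $r\in G$. Let $\Phi^*$ be its maximum and $p^*$ its highest maximizer. Since $\Phi(0)=0<\Phi^*$, the function $\Phi^*-\Phi$ has a smallest positive value $g$ on $G$, and $g\le\Phi^*$. We need only the following facts about the static problem.

\begin{cor}\label{cor:static}
$\Rev^*(\pi)=\Phi^*$, and $u^*(\theta,\pi)\le(\theta-p^*)_+$ for every type.
\end{cor}

\section{Robust learning}\label{sec:robust}

\subsection{The guarded algorithms}

We recall Okumura's \emph{Guarded Uniform Exploration} (\GUE) and \emph{Guarded Successive Elimination} (\GSE). Put
\[
B=\max\{1,\theta_n+\pmax\},\qquad \rho_s=B\sqrt{\frac{2\log T}{s}},\qquad
q=\begin{cases}\lceil T^{2/3}(\log T)^{1/3}\rceil&\text{for \GUE},\\
\lceil\sqrt T\,\rceil&\text{for \GSE}.\end{cases}
\]
Allocations, payments and utilities each range over an interval of length at most $B$. Throughout, $T$ is large enough that $K(q+1)<T$.

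\paragraph{Phase 1: exploration.}
The agent plays every action $q$ times, in a fixed cyclic order. The mean allocation $X_a$ and mean payment $P_a$ observed for each action form the \emph{empirical menu}. Write $v(a)=\theta X_a-P_a$.

\paragraph{Phase 2: choice.}
\GUE{} repeats one maximizer of $v$. \GSE{} proceeds in rounds $r=1,2,\dots$, with all actions active at first. In each round it plays every active action once. Let $\hat u_r(a)$ be the mean utility of the $q+r$ observations of an active action $a$ at the end of round $r$. The action stays active if and only if
\begin{equation}\label{eq:survive}
\hat u_r(a)\ge\hat u_r(b)-2\rho_{q+r}\quad\text{for every $b$ active in round $r$}.
\end{equation}

\paragraph{Tests and exit.}
After each Phase-2 period the agent tests the action $a$ just played. The test sample consists of the Phase-2 observations of $a$ under \GUE, and of all observations of $a$ under \GSE. Let $s$ be its size. The test passes if the sample's mean allocation and mean payment are within $\rho_q+\rho_s$ of $X_a$ and $P_a$, respectively. After a failed test the agent plays $a_0$ in all remaining periods.

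\subsection{Guarantees}

\begin{thm}[Robust learning; Okumura's Theorem~2]\label{thm:main}
Fix $\mathcal A$ and $\Theta$.
\begin{enumerate}
\item Both \GUE{} and \GSE{} are consistent and satisfy no dynamic rent extraction, and \GSE{} is rate-optimal.
\item Under either algorithm, $V_T(\pi)\to\Rev^*(\pi)$ for every full-support prior $\pi$.
\item Under either algorithm, $\liminf_T\bar u_{\theta,T}\ge0$ for every type and every sequence of principal strategies.
\end{enumerate}
\end{thm}

The claims about adaptive principals come from a bound at each horizon. Define
\begin{equation}\label{eq:eps}
\eps_T=4c\rho_q+\frac{BK(q+1)}{T}+(1+\theta_n)\Big(2K\rho_q+\frac BT\Big).
\end{equation}
This is $\widetilde O(T^{-1/3})$ for \GUE{} and $\widetilde O(T^{-1/4})$ for \GSE.

\begin{prop}\label{prop:finite}
Under either algorithm, for every principal strategy, full-support prior $\pi$ and type $\theta$, we have $\bar u_{\theta,T}\ge-\eps_T$, $\ \Rev_T\le\Rev^*(\pi)+\eps_T$, and
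\begin{equation}\label{eq:rent}
\bar u_{\theta,T}\ge(\theta-p^*)_+-\frac{\theta}{g\,\pi(\theta)}\big(\Rev^*(\pi)-\Rev_T+\eps_T\big)-\eps_T .
\end{equation}
\end{prop}

Here is the outline. Let $R$ be the random price attached to the empirical menu, and let $\Gamma$ be the fraction of the horizon that passes before exit. Up to $\eps_T$, type $\theta$ earns at least the mean of $\Gamma(\theta-R)_+$ and pays at most the mean of $\Gamma R\,\one\{R\le\theta\}$. A price that is not optimal costs the principal at least $g$. An optimal price is at most $p^*$, so it leaves the agent his rent unless he exits. It is also at least $g$, so the exit of a buying type costs her revenue too. This gives \eqref{eq:rent}. Finally, consistency lets her earn nearly $\Rev^*(\pi)$ with a constant price, so the bracket in \eqref{eq:rent} vanishes when she optimizes.

\section{Conclusion}\label{sec:conclusion}

Against the guarded algorithms, an adaptive principal in effect chooses a random price before she learns anything, and afterwards can only decide when trade stops. Seen this way, rent protection is an inequality between two payoffs, and it degrades linearly in the revenue she is willing to give up. We have not revisited Okumura's results on Pareto optimality or on unknown valuations.

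\appendix
\renewcommand{\thelem}{A.\arabic{lem}}
\renewcommand{\theHlem}{appendix.\arabic{lem}}
\setcounter{lem}{0}
\section*{Appendix}

\section{Regret against a stationary principal}\label{app:stationary}

\begin{lem}\label{lem:regret}
Uniformly over types and stationary principals, $\ER_T=\widetilde O(T^{-1/3})$ for \GUE{} and $\ER_T=\widetilde O(T^{-1/2})$ for \GSE.
\end{lem}

\begin{proof}
Let $w(a)$ be the expected utility of action $a$, let $a^*$ maximize $w$, and put $\Delta(a)=w(a^*)-w(a)\le B$. The period-$t$ mechanism is independent of $a_t$, so $\ER_T=\E_\theta[\frac1T\sum_t\Delta(a_t)]$.

We may generate the observations by drawing an i.i.d.\ list of outcomes for each action in advance, and revealing its $j$th entry at the $j$th play of that action. By the inequality of \citet{Hoeffding}, the mean of $s$ i.i.d.\ variables in an interval of length $B$ misses its expectation by more than $\rho_s$ with probability at most $2\exp(-2s\rho_s^2/B^2)=2T^{-4}$. Apply this to the allocation, payment and utility in entries $1,\dots,s$ and in entries $q+1,\dots,q+s$ of each list, for all $s\le T$. Outside an event of probability at most $12KT^{-3}$, each of these means is within $\rho_s$ of its expectation. That event adds $O(T^{-3})$ to the regret, and we work outside it. Then all tests pass.

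The Phase-2 action of \GUE{} has $\Delta\le2\rho_q$, so $\frac1T\sum_t\Delta(a_t)\le BKq/T+2\rho_q$.

Under \GSE, rule \eqref{eq:survive} never removes $a^*$. Taking $b=a^*$ in \eqref{eq:survive} shows that every survivor of round $r$ has $\Delta\le4\rho_{q+r}$. A period $t>K(q+1)$ lies in some round $r+1\ge2$, and $t\le K(q+r+1)\le2K(q+r)$. Hence $\Delta(a_t)\le8B\sqrt{K\log T/t}$, and summing gives $\frac1T\sum_t\Delta(a_t)\le BK(q+1)/T+16B\sqrt{K\log T/T}$.
\end{proof}

\section{Full extraction (Theorem~\ref{thm:extraction})}\label{app:extraction}

\begin{proof}
Fix an action $b\ne a_0$ and a small $\delta\in(0,\min\{\eps,1\})$. Put $\ell_k=\lceil\delta^{2k}T\rceil$ for $1\le k\le n$, and $\ell_{n+1}=0$. Call a period with $a_t\ne b$ a \emph{refusal}. The principal sells the good at $b$ and gives $(0,0)$ at all other actions. After $j$ refusals her price is $(\theta_k-\delta)_+$ if $\ell_{k+1}\le j<\ell_k$, and zero if $j\ge\ell_1$.

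The claim is trivial for types at most $\delta$, so let $\theta_i>\delta$, and let $N$ be the total number of refusals. Each of the first $\ell_{i+1}$ refusals adds at least $-\pmax$ to the cumulative regret against $b$. Each later refusal turns down a price of at most $\theta_i-\delta$, and so adds at least $\delta$. Purchases add nothing. Thus
\[
\delta\,(\E_{\theta_i}N-\ell_{i+1})-\pmax\ell_{i+1}\le T\,\ER_T\le o(T),
\]
and Markov's inequality gives $\Pr(N\ge\ell_i)\le\delta(\delta+\pmax)+o(1)$. If $N<\ell_i$, the price never falls below $\theta_i-\delta$, and the agent buys at least $(1-\delta^2)T$ times. Therefore
\[
\liminf_T\bar p_{\theta_i,T}\ge(\theta_i-\delta)(1-\delta^2)\big(1-\delta(\delta+\pmax)\big).
\]
The right side exceeds $\theta_i-\eps$ for all $i$ once $\delta$ is small in terms of $\eps$ and $\pmax$.
\end{proof}

\section{The random price (Lemma~\ref{lem:price} and Corollary~\ref{cor:static})}\label{app:static}

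\begin{proof}[Proof of Lemma~\ref{lem:price}]
For $z\in G$ with $z<\theta_n$, let $z'$ be the next point of $G$ and put
\[
F(z)=\frac{U(z')-U(z)}{z'-z},\qquad F(\theta_n)=1 .
\]
The function $U$ is convex with slopes in $[0,1]$, so $F$ is a distribution function on $G$. It depends continuously on the menu. Let $\Pr(R\le z)=F(z)$. Since $U(0)=0$,
\[
\E(\theta-R)_+=\sum_{z\in G,\,z<\theta}(z'-z)F(z)=U(\theta).
\]
Now suppose $\theta X_a-P_a\ge U(\theta)-\kappa$, so that $\kappa\ge0$. If $\theta<\theta_n$, subtracting this from $\theta'X_a-P_a\le U(\theta')$ gives $X_a\le F(\theta)+\kappa/d$. The same bound is trivial if $\theta=\theta_n$. Hence
\[
P_a\le\theta X_a-U(\theta)+\kappa\le\theta F(\theta)-\E(\theta-R)_++c\kappa=\E\big[R\,\one\{R\le\theta\}\big]+c\kappa.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:static}]
A static mechanism together with $(0,0)$ is a menu in which each type's own entry is optimal for him. By Lemma~\ref{lem:price} with $\kappa=0$, its revenue is at most $\E\,\Phi(R)\le\Phi^*$. Posting the price $p^*$ attains $\Phi^*$ and gives type $\theta$ the utility $(\theta-p^*)_+$.
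\end{proof}

\section{Robust learning (Theorem~\ref{thm:main})}\label{app:robust}

\subsection{Play follows the menu}

Let $\tau$ be the period of the first failed test, or $T$ if no test fails. Let $U$ be the value function of the empirical menu, so that $U(\theta)=\max_av(a)$.

\begin{lem}\label{lem:path}
On every path of either algorithm:
\begin{enumerate}
\item[(i)] $v(a_t)\ge U(\theta)-4\rho_q$ whenever $K(q+1)<t\le\tau$;
\item[(ii)] $\big|\sum_{t\le\tau}(x_t-X_{a_t})\big|$ and $\big|\sum_{t\le\tau}(p_t-P_{a_t})\big|$ are at most $2KT\rho_q+B$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) This is immediate for \GUE. Under \GSE, round~1 ends in period $K(q+1)$, so $a_t$ survived it. That round adds one observation to each action's first $q$, so $|\hat u_1(a)-v(a)|\le B/(q+1)\le\rho_q$ for all $a$. Every action is active in round~1, so we may take $b$ in \eqref{eq:survive} to be a maximizer of $v$. This gives the claim.

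(ii) We treat payments; allocations are identical. Let $D_a(t)=\sum_{j\le t,\,a_j=a}(p_j-P_a)$. It is zero at the end of Phase~1. So, under either algorithm, a test of $a$ that passes in period $t$ with sample size $s$ gives
\[
|D_a(t)|\le s(\rho_q+\rho_s)\le T(\rho_q+\rho_T)\le2T\rho_q .
\]
Since $D_a$ changes only when $a$ is played, this bound holds for every $a$ in period $\tau-1$. Sum over $a$, and add at most $B$ for period $\tau$.
\end{proof}

\subsection{From revenue to rent (Proposition~\ref{prop:finite})}

\begin{proof}
Put $\Gamma=\tau/T$. After play ends, draw a price $R$ from the law that Lemma~\ref{lem:price} attaches to the empirical menu, using fresh randomness. Phase-1 actions do not depend on the type. So the menu, and hence $R$, has the same law under every type.

By Lemmas~\ref{lem:price} and~\ref{lem:path}(i), for $K(q+1)<t\le\tau$,
\[
v(a_t)\ge\E\big[(\theta-R)_+\mid\text{play}\big]-4\rho_q,\qquad
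P_{a_t}\le\E\big[R\,\one\{R\le\theta\}\mid\text{play}\big]+4c\rho_q .
\]
In the first $K(q+1)$ periods both inequalities hold with error $B$. Sum over $t\le\tau$, and pass to actual outcomes by Lemma~\ref{lem:path}(ii). All outcomes after $\tau$ are $(0,0)$. Dividing by $T$ and taking expectations, we obtain, with $\eps_T$ as in \eqref{eq:eps},
\begin{equation}\label{eq:reduction}
\bar u_{\theta,T}\ge\E_\theta\big[\Gamma(\theta-R)_+\big]-\eps_T,\qquad
\bar p_{\theta,T}\le\E_\theta\big[\Gamma R\,\one\{R\le\theta\}\big]+\eps_T .
\end{equation}
The first inequality gives $\bar u_{\theta,T}\ge-\eps_T$. Average the second over $\pi$. As the law of $R$ is common to all types, $\sum_\theta\pi(\theta)\E_\theta[R\,\one\{R\le\theta\}]=\E\,\Phi(R)$, and so
\begin{equation}\label{eq:loss}
\E\big[\Phi^*-\Phi(R)\big]+\sum_\theta\pi(\theta)\,\E_\theta\big[(1-\Gamma)R\,\one\{R\le\theta\}\big]\le\Phi^*-\Rev_T+\eps_T .
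\end{equation}
Every term on the left is nonnegative, and $\Phi^*=\Rev^*(\pi)$ by Corollary~\ref{cor:static}. This gives the revenue bound.

For the rent bound, we claim that on every path
\begin{equation}\label{eq:pointwise}
(\theta-p^*)_+-\Gamma(\theta-R)_+\le\frac\theta g\Big[\Phi^*-\Phi(R)+(1-\Gamma)R\,\one\{R\le\theta\}\Big].
\end{equation}
If $\Phi(R)<\Phi^*$, the left side is at most $\theta$ and the bracket is at least $g$. If $\Phi(R)=\Phi^*$, then $R\le p^*$, so the left side is at most $(1-\Gamma)\theta\,\one\{R\le\theta\}$; and $R\ge\Phi(R)=\Phi^*\ge g$. This proves \eqref{eq:pointwise}. By \eqref{eq:loss}, the bracket has $\E_\theta$-expectation at most $(\Phi^*-\Rev_T+\eps_T)/\pi(\theta)$. Taking expectations in \eqref{eq:pointwise} and using the first inequality of \eqref{eq:reduction} gives \eqref{eq:rent}.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
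Lemma~\ref{lem:regret} gives consistency of both algorithms and rate-optimality of \GSE. Since $\eps_T\to0$, Proposition~\ref{prop:finite} gives part~3 and $\limsup_TV_T(\pi)\le\Phi^*$.

Fix $\delta\in(0,p^*)$ and $b\ne a_0$. Let the principal offer $(1,p^*-\delta)$ at $b$, and $(0,0)$ elsewhere, in every period. A type $\theta\ge p^*$ incurs regret at least $\delta$ each time he fails to choose $b$. By consistency, the expected fraction of such periods tends to zero. Hence $\liminf_TV_T(\pi)\ge(p^*-\delta)\sum_{\theta\ge p^*}\pi(\theta)\ge\Phi^*-\delta$. As $\delta$ is arbitrary, $V_T(\pi)\to\Phi^*=\Rev^*(\pi)$, which is part~2.

Along any asymptotically optimal sequence we therefore have $\Rev_T\to\Rev^*(\pi)$. Now \eqref{eq:rent} and Corollary~\ref{cor:static} give $\liminf_T\bar u_{\theta,T}\ge(\theta-p^*)_+\ge u^*(\theta,\pi)$ for every type. This is no dynamic rent extraction, and it completes part~1.
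\end{proof}

\end{document}
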